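\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hcc}{\dot{\mathcal H}^1}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Cs}{\mathsf C}
\newcommand{\Ts}{\mathsf T}
\newcommand{\us}{u_{\rm s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
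\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title[Complete far-field expansions for atomistic cracks]{Complete far-field expansions and sharp decay rates for atomistic cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74G10, 70C20, 74A45, 41A58, 74G15}
\keywords{crystalline solids, fracture, asymptotic expansion, boundary layers}

\begin{abstract}
For a Mode III crack in a square lattice, Braun and Buze found the first correction to the continuum elastic field and proved that the remaining strain is $O(r^{-2+\delta})$, while their simulations suggested $r^{-5/2}$. We expand the field to all orders, for every equilibrium and every load. Their remainder turns out to be of exact order $r^{-5/2}\log^2r$, unless the quartic term of the potential vanishes. For equilibria without odd symmetry, a dipole can slow the decay to exactly $r^{-2}$. We also prove an expansion to all orders for vectorial models with finite-range many-body interactions and relaxed crack faces, and use it to construct Mode I and Mode II equilibria. The expansions give boundary conditions with arbitrarily high algebraic convergence rates. The proofs rest on a duality argument and need no lattice Green's function for the cracked crystal.
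\end{abstract}

\maketitle

\section{Introduction}

An atomistic simulation of a crack resolves a finite region around the tip, and the rest of the crystal enters through a boundary condition. The error is then governed by how well this condition matches the far field of the infinite lattice \cite{EOS}. For point defects and screw dislocations, that far field is known to all orders by work of Braun, Hudson and Ortner \cite{BHO22}. For cracks, one usually prescribes the solution of linearised elasticity, possibly enriched by the series of Sinclair \cite{Si}.

The rigorous far-field theory for cracks has been confined to an anti-plane nearest-neighbour model on the square lattice. Buze, Hudson and Ortner \cite{BHO19} constructed equilibria for small loads and justified the leading term $\hat u_0=Kr^{1/2}\sin\frac\theta2$. They left open the treatment of longer-range interactions, of models without mirror symmetry, and of in-plane models with surface effects \cite[Section~3]{BHO19}. Braun and Buze \cite{BB} found the terms of order $r^{-1/2}$, showed that Sinclair's series misses some of them, and bounded the remaining strain by $r^{-2+\delta}$. They observed the rate $r^{-5/2}$ numerically and asked whether it is generic. More recently, Qian \cite{Q} used their predictor in a computer-assisted construction of a snaking branch of equilibria.

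In this paper we determine the far field of the anti-plane model to all orders. Up to a constant, every equilibrium has an expansion beginning with
\[
\hat u_0+\underbrace{\hat u_1+\hat u_2}_{\text{found in \cite{BB}}}+\;d\,\frac{\cos\theta}{r}+\frac{K\kappa^2}{8}\,r^{-3/2}\log^2 r\,\sin\tfrac{3\theta}2+\cdots,\qquad \kappa:=\frac{K^2\phi^{(iv)}(0)}{32},
\]
where $\phi$ is the pair potential. The coefficient $d$ vanishes for the equilibrium studied in \cite{BB}. The exponent $-5/2$ is therefore correct, but it comes with a factor $\log^2r$. We also exhibit stable equilibria with $d\ne0$, and we find the highest logarithm at each order $r^{1/2-\ell}$.

The method does not depend on the special structure of this model. It gives a complete expansion for vectorial displacements and finite-range many-body potentials, provided that the crack faces are stable. Boundary layers along the faces then appear in the expansion. As a consequence, we obtain the existence of in-plane crack equilibria.

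The arguments of \cite{BHO19,BB} rely on estimates for the Green's function of the cracked lattice. We instead test the lattice equation with solutions of the continuum problem, in the manner of the Aubin--Nitsche argument. These solutions are described precisely by Kondrat'ev's theory \cite{Ko,NP}. Each comparison improves the decay of the remainder by a small fixed power, up to a continuum singular solution. We complete that solution to a formal solution of the nonlinear lattice equations and repeat. The alternation of continuum correctors and multipoles follows \cite{BHO22}. Transferring large-scale estimates from a continuum limit is a familiar idea in homogenisation; see \cite{AL} and, for corners, \cite{JRS}.

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:main} states the results, first for the anti-plane model and then for general models. Section~\ref{sec:num} derives convergence rates for finite domains, and Section~\ref{sec:concl} draws conclusions. The remaining four sections contain the proofs.

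\section{Main results}\label{sec:main}

\subsection{The atomistic model}
Let $\La:=(\Z+\frac12)^2$, $\Gamma_0:=\{(x_1,0)\mid x_1\le0\}$ and $\Omega:=\R^2\setminus\Gamma_0$. We use polar coordinates with $\theta\in(-\pi,\pi)$. The rows next to the crack are $\Gamma_\pm:=\{m\in\La\mid m_1<0,\ m_2=\pm\frac12\}$. Let $\Bc$ be the set of bonds $b=(m,m+e_j)$ that do not meet $\Gamma_0$, each located at its midpoint. We set
\[
Du(b):=u(m+e_j)-u(m),\qquad \ip{\Div g}{v}:=-\ip{g}{Dv}
\]
for finitely supported $v$, where brackets denote $\ell^2$ pairings. As in \cite{BB}, $|Du(m)|^2$ is the sum of $|Du(b)|^2$ over the bonds at $m$. The space $\Hcc$ consists of all $v$ with $\|v\|_{\Hcc}:=\|Dv\|_{\ell^2(\Bc)}<\infty$. Decay estimates refer to large $r=|m|$, with constants that may depend on the equilibrium. The symbol $O(r^{-\infty})$ means $O(r^{-N})$ for every $N$.

In the anti-plane model, $u$ is scalar and a bond has energy $\phi(Du(b))$. Here $\phi\in C^k(\R)$ is even, $k\ge6$ and $\phi''(0)=1$. An \emph{equilibrium} with load $K\ge0$ is a solution of
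\begin{equation}\label{eq:ap}
\Div\phi'(Du)=0,\qquad u-\hat u_0\in\Hcc,\qquad \hat u_0=Kr^{1/2}\sin\tfrac\theta2 .
\end{equation}
Equivalently, $u-\hat u_0$ is a critical point of the energy difference functional of \cite{BHO19,BB}. We call $u$ \emph{strongly stable} if $\ip{\phi''(Du)Dv}{Dv}\ge c\|v\|_{\Hcc}^2$ for some $c>0$ and all $v\in\Hcc$. We call it \emph{odd} if $u(m_1,m_2)+u(m_1,-m_2)$ is constant. With $\kappa$ as above, the predictors of \cite{BB} are
\[
\hat u_1=-\frac{K\kappa}2r^{-1/2}\Big(\log r\sin\tfrac\theta2+\tfrac16\sin\tfrac{5\theta}2\Big),\qquad \hat u_2=Cr^{-1/2}\sin\tfrac\theta2,
\]
and $\bar u_2:=u-\hat u_0-\hat u_1-\hat u_2$. The following is known.

\begin{theorem}[\cite{BHO19}, {\cite[Theorems 2.2 and 2.4]{BB}}]\label{thm:old}
For small $K$ there is a continuous branch of strongly stable equilibria starting at $u=0$. On this branch, for a suitable $C=C(K)$ and every $\delta>0$, one has $|D\bar u_2(m)|\lesssim r^{-2+\delta}$.
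\end{theorem}

\subsection{Predictors of all orders and the sharp decay of the corrector}
Throughout, $\lambda$ ranges over $\frac12\Z$ unless stated otherwise. Define
\[
\Ac_\lambda:=\operatorname{span}\big\{r^\lambda\log^pr\,\cos(\nu(\theta-\pi))\;\big|\;p\in\mathbb N_0,\ \nu\in\lambda+\Z\big\}.
\]
These functions are even in $x_2$ if $\lambda\in\Z$, and odd otherwise. Let $\Ts$ be the Taylor polynomial of $\phi'$ at $0$ of order $k-1$. Let $\delta_j=\partial_j+\frac1{24}\partial_j^3+\cdots$ be the Taylor series of the centred difference $U(x+\frac12e_j)-U(x-\frac12e_j)$. A series $U=\sum_{\lambda\le1/2}U_\lambda$ with $U_\lambda\in\Ac_\lambda$ is a \emph{formal solution} if
\begin{equation}\label{eq:formal}
\delta_1\Ts(\delta_1U)+\delta_2\Ts(\delta_2U)=0
\end{equation}
holds for each power of $r$ separately. The part of degree $\lambda-2$ reads
\begin{equation}\label{eq:rec}
-\Delta U_\lambda=F_\lambda,
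\end{equation}
where $F_\lambda$ is an explicit polynomial in derivatives of the $U_\mu$ with $\mu\ge\lambda+1$. For $\lambda\ne0$, this determines $U_\lambda$ up to a multiple of $r^\lambda\cos(\lambda(\theta-\pi))$; see Lemma~\ref{lem:alg}.

\begin{theorem}\label{thm:all}
Let $u$ be any equilibrium, for any $K\ge0$. There is a formal solution with $U_{1/2}=\hat u_0$ and $U_0$ constant such that
\begin{equation}\label{eq:all}
\Big|D\Big(u-\sum_{\lambda\ge(3-k)/2}U_\lambda\Big)(m)\Big|\lesssim r^{-(k-1)/2}\log r .
\end{equation}
The degree of $U_\lambda$ in $\log r$ is at most $\frac12-\lambda$, and for $\ell\in\mathbb N_0$,
\begin{equation}\label{eq:top}
U_{1/2-\ell}=\frac{(\kappa\log r)^\ell}{\ell!}\,\partial_1^\ell\hat u_0+\text{lower powers of }\log r .
\end{equation}
If $u$ is odd, one can take $U_\lambda=0$ for all negative integers $\lambda$.
\end{theorem}

In particular, if $u$ is odd, $\kappa\ne0$ and $k\ge2N+4$, then the truncation error has the exact order
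\begin{equation}\label{eq:exact}
\Big|D\Big(u-\sum_{\ell=0}^NU_{1/2-\ell}\Big)(m)\Big|\asymp r^{-N-3/2}\log^{N+1}r .
\end{equation}
The next theorem answers the question of \cite{BB}, under the hypothesis $k\ge6$ made there.

\begin{theorem}\label{thm:sharp}
Let $u$ be any equilibrium with $K>0$. Then $U_{-1/2}=\hat u_1+\hat u_2$ for a unique $C$, and $U_{-1}=d\,r^{-1}\cos\theta$, where
\begin{equation}\label{eq:d}
d=-\frac1{2\pi}\lim_{R\to\infty}\sum_{b\parallel e_1,\ |b|<R}\big(\phi'(Du(b))-Du(b)\big).
\end{equation}
\begin{enumerate}
\item[(i)] If $d=0$, then
\[
|D\bar u_2(m)|=\frac{3\sqrt2}{16}K\kappa^2\,r^{-5/2}\log^2r+O(r^{-5/2}\log r).
\]
If in addition $\kappa=0$ and $k\ge7$, then $\max_{R\le|m|\le2R}|D\bar u_2(m)|\asymp R^{-5/2}$.
\item[(ii)] Odd equilibria have $d=0$. They include those of Theorem~\ref{thm:old}, and every strongly stable continuation of that branch.
\item[(iii)] If $d\neq0$, then $r^2|D\bar u_2(m)|\to\sqrt2|d|$. There is a smooth $\phi$ which has a strongly stable equilibrium with $d\ne0$ for every small $K$.
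\end{enumerate}
\end{theorem}

\begin{remark}
When $\kappa=0$, the term $\hat u_1$ disappears. For $k\ge7$ and $K>0$, Sinclair's series is nevertheless incomplete, even for the harmonic lattice, because $U_{-3/2}$ then contains $\frac K{64}r^{-3/2}\sin\frac{7\theta}2$; see \eqref{eq:U32}.

The proof of Theorem~\ref{thm:all} uses force balance only in the form $\Div\phi'(Du)=O(r^{-\infty})$. It therefore also covers the odd branch of \cite{Q}, including its folds and unstable parts. There the bonds across the crack are retained, but their forces decay exponentially.
\end{remark}

\subsection{Vectorial models with finite-range interactions}\label{sec:general}
Now let $u\colon\La\to\R^n$. After an affine change of coordinates, this setting covers any two-dimensional Bravais lattice with a crack along a lattice direction. The energy is $\sum_mV_m(Du)$, and we assume the following for some $r_{\rm c}>0$.
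\begin{enumerate}
\item[(A1)] Each $V_m(X)$ is a $C^\infty$ function of the values $X(b)\in\R^n$ on the bonds within distance $r_{\rm c}$ of $m$ in the graph $(\La,\Bc)$.
\item[(A2)] Up to translation, and with finitely many exceptions, $V_m$ equals a bulk potential $V$ if $\dist(m,\Gamma_0)>r_{\rm c}+1$, and depends only on $m_2$ otherwise.
\end{enumerate}
Longer differences are sums of nearest-neighbour ones, so (A1) allows any smooth finite-range interaction that does not reach across the crack. No symmetry is assumed. The stress is
\[
\sigma[X](b):=\sum_m\frac{\partial V_m(X)}{\partial X(b)} .
\]
An equilibrium solves $\Div\sigma[Du]=0$. It is strongly stable if $\ip{\sigma'[Du]Dv}{Dv}\ge c\|v\|^2_{\Hcc}$ on $\Hcc$.

Continuing the region $x_1\ll0$ by horizontal translation gives the \emph{cleaved crystal}, which consists of two independent half-lattices. Our last assumption is that its surfaces have a stable relaxed state.
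\begin{enumerate}
\item[(A3)] The cleaved crystal has an equilibrium $\us=\us(m_2)=O(|m_2|^{-\infty})$ whose Hessian satisfies $\ip{S^{\rm cl}Dv}{Dv}\ge c\|Dv\|_{\ell^2}^2$ for finitely supported $v$. Both sums run over the bonds of the cleaved crystal.
\end{enumerate}
In the cracked crystal, $\us$ denotes this profile for $m_1<0$ and zero for $m_1>0$.

The expansion has two kinds of terms. Let $\Pc_\lambda$ and $\Qc_\lambda$ consist of the finite sums
\[
P(x)=r^\lambda\sum_p\log^pr\;\Phi_p(\theta),\qquad Q(m)=1_{\{m_1<0\}}|m_1|^\lambda\sum_p\log^p|m_1|\;\Psi_p(m_2),
\]
respectively, where $\Phi_p\in C^\infty([-\pi,\pi])$ and $\Psi_p=O(|m_2|^{-\infty})$. Let $\Cs$ be the Hessian at $0$ of the Cauchy--Born density $F\mapsto V(D(Fx))$. Write $t^\pm(P):=(\Cs\nabla P)e_2|_{\theta=\pm\pi}$ and
\[
\Sc_\lambda:=\{H\in\Pc_\lambda\mid \divo\Cs\nabla H=0,\ t^\pm(H)=0\}.
\]
These spaces are finite-dimensional, and $\Sc_{1/2}$ contains the classical crack-tip fields.

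\begin{theorem}\label{thm:gen}
Assume {\rm(A1)--(A3)}. Suppose that $\Div\sigma[Du]=O(r^{-\infty})$ and
\begin{equation}\label{eq:hyp}
|D(u-\us)(m)|\lesssim r^{-\eps}\quad\text{for some }\eps>0 .
\end{equation}
Then there are $P_\lambda\in\Pc_\lambda$ and $Q_{\lambda-1}\in\Qc_{\lambda-1}$, with $P_{1/2}\in\Sc_{1/2}$, such that for every $N\in\mathbb N$,
\[
u=\us+\sum_{-N\le\lambda\le1/2}(P_\lambda+Q_{\lambda-1})+O(r^{-N}).
\]
Each $P_\lambda$ solves a linear traction problem whose data depend only on the preceding terms, and is thus determined up to an element of $\Sc_\lambda$. Given $P_\lambda$, the layer $Q_{\lambda-1}$ is the unique solution of a one-dimensional lattice problem.
\end{theorem}

The approach to existence proposed in \cite[Section~3]{BHO19}, which is to improve the predictor before solving for the corrector, can now be carried out.

\begin{theorem}\label{thm:exist}
Assume {\rm(A1)--(A3)}. Let $u_*$ be a strongly stable equilibrium satisfying \eqref{eq:hyp}, with leading term $P^*_{1/2}$, and let $H\in\Sc_{1/2}$. For all small $|K|$ there is a strongly stable equilibrium satisfying \eqref{eq:hyp} with leading term $P^*_{1/2}+KH$.
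\end{theorem}

\begin{example}[Modes I and II]
Let $n=2$, and let the matrix $\mathsf A$ map $e_1$, $e_2$ and $e_1-e_2$ to unit vectors, so that $\mathsf A\La$ is a triangular lattice. Give each segment $(m,m+e)$ in these three directions that avoids $\Gamma_0$ the energy $\phi_\triangle(|\mathsf Ae+u(m+e)-u(m)|)$. Here $\phi_\triangle$ is smooth, constant near $0$, and $\phi_\triangle'(1)=0<\phi_\triangle''(1)$.

In the coordinates $\mathsf Ax$, the Hessian at $u=0$ controls the symmetric gradient of the piecewise affine interpolant on every intact triangle. The half-planes $\{x_2\ge\frac12\}$, $\{x_2\le-\frac12\}$ and $\{x_1\ge\frac12\}$ are unions of intact triangles, and together they contain $\Bc$. Korn's inequality on each of them shows that (A3) holds with $\us=0$ and that $u_*=0$ is strongly stable. Hence stable Mode I, Mode II and mixed-mode equilibria exist for small loads, and they have complete expansions.
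\end{example}

\section{Numerical approximation}\label{sec:num}
Given a predictor $u_{\rm pred}$, the finite-domain problem asks for $\bar u^R$, vanishing outside the ball $B_R$, such that $u_{\rm pred}+\bar u^R$ is in equilibrium at all sites of $B_R$.

\begin{theorem}
Let $u$ be a strongly stable equilibrium as in Theorem~\ref{thm:all} or~\ref{thm:gen}, and suppose that $\bar u:=u-u_{\rm pred}\in\Hcc$. For large $R$, the finite-domain problem has a stable solution with
\begin{equation}\label{eq:gal}
\|D\bar u\|_{\ell^2(r>R+1)}\le\|\bar u^R-\bar u\|_{\Hcc}\lesssim\|D\bar u\|_{\ell^2(r>R/8)} .
\end{equation}
In the setting of \eqref{eq:exact}, the predictor $\sum_{\ell\le N}U_{1/2-\ell}$ gives
\[
\|\bar u^R-\bar u\|_{\Hcc}\asymp R^{-N-1/2}\log^{N+1}R .
\]
In the setting of Theorem~\ref{thm:gen}, the predictor $\us+\sum_{\mu\ge\lambda}(P_\mu+Q_{\mu-1})$ with $\lambda\le0$ gives an error $O(R^{\lambda-1/2}\log^pR)$ for some $p$.
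\end{theorem}

\begin{proof}
The lower bound holds because $D\bar u^R=0$ for $r>R+1$. The upper bound is the standard argument of \cite{EOS}. Subtract from $\bar u$ its mean over $B_R\setminus B_{R/2}$, and cut off in that annulus. By the Poincar\'e inequality, the resulting error in $\Hcc$ is bounded by the right-hand side of \eqref{eq:gal}. The Hessian is locally Lipschitz on $\Hcc$ and coercive at $u$. The inverse function theorem on the functions supported in $B_R$ therefore gives a stable solution within a comparable distance. The rates follow by summing the pointwise estimates.
\end{proof}

For the predictor of \cite{BB}, which is the case $N=1$, the rate is thus $R^{-3/2}\log^2R$, compared with $R^{-1}$ in \cite[Theorem~3.1]{BB}.

\section{Conclusions and outlook}\label{sec:concl}
The far field of an atomistic crack with stable faces is a series in half-integer powers of $r$ and powers of $\log r$, accompanied by boundary layers. At each order, the core enters through finitely many numbers. In the anti-plane model there are no layers, and by \eqref{eq:top} the highest logarithms are the Taylor series of $\hat u_0(x+\kappa\log r\,e_1)$. The apparent position of the tip thus drifts logarithmically with the distance of observation.

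We have not determined the logarithmic degrees for general models, nor treated multilattices. Theorem~\ref{thm:exist} also needs one stable equilibrium to start from. Finally, the free coefficients have to be computed, just like $C$ in \cite{BB}, before the higher predictors can be used in a simulation.

\section{Proofs: Setup, prerequisites, and tools}

\subsection{Cut-offs and function spaces}
Let $\eta_R(x)=\hat\eta(|x|/R)$, where $\hat\eta$ is smooth, equal to $1$ on $[0,1]$ and zero on $[2,\infty)$. Let $\|\cdot\|_R$ and $\|\cdot\|_R'$ be the $\ell^2$ norms on
\[
A_R:=\{R\le r\le2R\},\qquad A_R':=\{R/2\le r\le4R\}.
\]
We say that a lattice function $v$ has \emph{size} $\beta$ if $R^{-1}\|v\|_R+\|Dv\|_R\lesssim R^\beta$. For functions on $\Omega$ we use
\[
[\varphi]_R:=\sum_{j=0}^2R^{j-1}\|\nabla^j\varphi\|_{L^2(A_R'\cap\Omega)} .
\]

The Poincar\'e inequality holds on slit annuli, and finitely supported functions are dense in $\Hcc$ \cite[Lemmas 5.3 and 5.4]{BB}. Moreover,
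\begin{equation}\label{eq:log}
|\zeta(m)-\zeta(\tfrac12,\tfrac12)|\lesssim\|\zeta\|_{\Hcc}\log(2+|m|),
\end{equation}
because in each half-lattice the means over two nested squares of comparable size differ by $O(\|\zeta\|_{\Hcc})$. Call $f$ \emph{admissible} if $\sum_m|m|^{1/4}|f(m)|<\infty$. By \eqref{eq:log}, an admissible $f$ with $\sum_m f(m)=0$ is a bounded functional on $\Hcc$.

The initial decay comes from Widman's hole-filling argument \cite{Wi}.

\begin{lemma}\label{lem:hole}
Let $\tilde S$ be a bounded finite-range operator on bond functions. Suppose that $\ip{\tilde SD\zeta}{D\zeta}\ge c\|\zeta\|^2_{\Hcc}$ for all $\zeta\in\Hcc$ that vanish on a fixed ball. If $v\in\Hcc$ and $f:=\Div\tilde SDv$ is admissible, then $|Dv|\lesssim r^{-\eps}$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Testing with $\eta_R$ and letting $R\to\infty$ gives $\sum f=0$. By density, $\ip{\tilde SDv}{D\zeta}=-\ip f\zeta$ for all $\zeta\in\Hcc$. Take $\zeta=(1-\eta_R)(v-c_R)$, where $c_R$ is the mean of $v$ on $A_R'$. Then
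\[
c\|\zeta\|_{\Hcc}^2\le-\ip f\zeta+\ip{\tilde SD(\zeta-v)}{D\zeta}.
\]
The first term is $O(R^{-1/8}\|\zeta\|_{\Hcc})$ by \eqref{eq:log}. The second involves only bonds within bounded distance of $A_R$. With $E(R):=\|Dv\|^2_{\ell^2(r>R)}$, the Poincar\'e inequality yields
\[
E(8R)\le\|\zeta\|^2_{\Hcc}\le C_0\big(E(R/4)-E(8R)\big)+C_0R^{-1/4}.
\]
Hence $E(8R)\le\frac{C_0}{C_0+1}E(R/4)+R^{-1/4}$, and iteration gives $E(R)\lesssim R^{-2\eps}$.
\end{proof}

\subsection{The continuum problem}
Assume (A1)--(A3), and put
\[
S:=\sigma'[D\us],\qquad L:=\Div SD,\qquad a(U,\varphi):=\int_\Omega\Cs\nabla U:\nabla\varphi\,dx .
\]
For the anti-plane model we take $S={\rm Id}$ and $\Cs={\rm Id}$, which corresponds to the harmonic potential.

The operator $S$ is symmetric, bounded and of finite range. It equals $S^{\rm cl}$ for $x_1\ll0$. Its coefficients differ from those of the bulk Hessian by $O((1+\dist(\cdot,\Gamma_0))^{-\infty})$. Translating a test function in (A3) to $m_2=+\infty$ shows that the bulk Hessian is coercive. Inserting $v(m)=\varphi(m/N)$ on one half-lattice and letting $N\to\infty$ gives
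\[
\int_{\pm x_2>0}\Cs\nabla\varphi:\nabla\varphi\ge c\int_{\pm x_2>0}|\nabla\varphi|^2,\qquad\varphi\in C_c^\infty(\R^2;\R^n).
\]
Thus the traction problem is strongly elliptic and satisfies the complementing condition. It is also formally self-adjoint.

Its homogeneous solutions $U=r^\lambda\Phi(\theta)\neq0$, with $\lambda$ complex, occur only for $\lambda\in\frac12\Z$ \cite{St,CD}. We recall the argument. For $\lambda\ne0$, let $\Psi$ be the homogeneous stress function, defined by $\partial_1\Psi=(\Cs\nabla U)e_2$ and $\partial_2\Psi=-(\Cs\nabla U)e_1$. Then $\xi=(U,\Psi)$ solves $\partial_2\xi=\mathsf N\partial_1\xi$, where the matrix $\mathsf N$ has no real eigenvalue. Hence $\xi=(x_1+x_2\mathsf N)^\lambda(\xi_++\xi_-)$, with $\xi_\pm$ in the spectral subspaces of the upper and lower half-plane. The boundary conditions say that $e^{\pm i\pi\lambda}\Psi_++e^{\mp i\pi\lambda}\Psi_-=0$. If $2\lambda\notin\Z$, they force $\Psi_\pm=0$. Then $e^{\pm i(x_1+x_2\mathsf N)}\xi_\pm$ are decaying traction-free waves in $\{x_2>0\}$, and so $\xi_\pm=0$ by the complementing condition.

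For this spectrum, the results of Kondrat'ev and of Maz'ya and Plamenevskii on model problems in an angle take the following form.

\begin{theorem}[\cite{Ko}, {\cite[Chapter 3]{NP}}]\label{thm:K}
{\rm(i)} Each $\Sc_\lambda$ is finite-dimensional. Let $F\in\Pc_{\lambda-2}$, and let $h^\pm$ be $r^{\lambda-1}$ times polynomials in $\log r$. Then some $P\in\Pc_\lambda$ solves $\divo\Cs\nabla P=F$, $t^\pm(P)=h^\pm$.

{\rm(ii)} Let $\psi$ be supported in $A_\rho$, with $\|\psi\|_{L^2}\le\rho^{-1}$. For $\gamma\in\R\setminus\frac12\Z$ there is a solution of $-\divo\Cs\nabla\varphi_\gamma=\psi$, $t^\pm(\varphi_\gamma)=0$, such that
\[
[\varphi_\gamma]_R\le C_\gamma(\rho/R)^\gamma\quad\text{for all }R>0 .
\]
It depends only on the component of $\R\setminus\frac12\Z$ that contains $\gamma$. Write $\varphi_{\gamma\pm}:=\varphi_{\gamma\pm\delta}$ for any real $\gamma$ and small $\delta>0$. There are bases $(H_i)$ of $\Sc_\lambda$ and $(H_i^*)$ of $\Sc_{-\lambda}$, independent of $\psi$, such that
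\begin{equation}\label{eq:jump}
\varphi_{\lambda+}-\varphi_{\lambda-}=\sum_i\Big(\int\psi\cdot H_i\Big)H_i^* .
\end{equation}
\end{theorem}

The bound in (ii) follows from the usual weighted estimate $\sum_{j\le2}\|r^{\gamma-1+j}\nabla^j\varphi_\gamma\|_{L^2}\lesssim\|r^{\gamma+1}\psi\|_{L^2}$.

\subsection{Interpolation of lattice functions}
Fix a large $R_0$. If $v$ vanishes on $B_{R_0}$, let $Iv$ be its bilinear interpolant on the lattice squares that avoid $\Gamma_0$. Extend it constantly in $x_2$ from the rows $\Gamma_\pm$ to the crack faces, and by zero near the tip. Conversely, $H^2$ functions are continuous and can be restricted to $\La$. For large $R$, the Sobolev embedding on unit cells gives
\begin{equation}\label{eq:sample}
R^{-1}\|\varphi\|_R+\|D\varphi\|_R\lesssim[\varphi]_R .
\end{equation}

\begin{lemma}\label{lem:cons}
Suppose that $[\varphi]_R<\infty$ for all $R$. There is a bond function $\tau(\varphi)$, linear in $\varphi$, such that $\|\tau(\varphi)\|_R\lesssim R^{-1/2}[\varphi]_R$ and
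\[
\ip{SD\varphi}{Dv}=a(\varphi,Iv)+\ip{\tau(\varphi)}{Dv}
\]
whenever $v$ vanishes on $B_{R_0}$ and one of $v,\varphi$ has bounded support.
\end{lemma}

\begin{proof}
We have $\partial_jIv=\sum_{b\parallel e_j}\chi_bDv(b)$, where $\chi_b$ is bounded, is supported next to $b$ on the same side of the crack, and has integral one. The identity therefore holds with
\[
\tau(\varphi)(b):=(SD\varphi)(b)-\int\chi_b\,(\Cs\nabla\varphi)e_j,\qquad b\parallel e_j,\quad |b|\ge R_0/2,
\]
and $\tau(\varphi)=0$ on the other bonds. This is a bounded functional on $H^2(\omega_b)$, for a rectangle $\omega_b\subset\Omega$ of bounded size around $b$. It vanishes on constants. With the bulk Hessian in place of $S$, it vanishes on affine functions, by the definition of $\Cs$. The Bramble--Hilbert lemma gives
\[
|\tau(\varphi)(b)|\lesssim\|\nabla^2\varphi\|_{L^2(\omega_b)}+(1+\dist(b,\Gamma_0))^{-2}\|\nabla\varphi\|_{L^2(\omega_b)} .
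\]
The first term contributes $O(R^{-1}[\varphi]_R)$ to $\|\tau(\varphi)\|_R$. For the second, the trace inequality bounds the integral of $|\nabla\varphi|^2$ along any horizontal line through $\bigcup_{b\in A_R}\omega_b$ by $O(R^{-1}[\varphi]_R^2)$. Integrating against $(1+|x_2|)^{-4}dx_2$ completes the proof.
\end{proof}

\section{Proofs: The linearised lattice problem}

\begin{lemma}\label{lem:cacc}
If $R$ is large and $Lw=\Div g+f$ on $A_R'$, then
\[
\|Dw\|_R\lesssim R^{-1}\|w\|_R'+\|g\|_R'+R\|f\|_R' .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off on a ball of radius $R/10$ centred in $A_R$, with $|\nabla\eta|\lesssim R^{-1}$. The ball either lies in $\{x_1<-R/2\}$ or has distance at least $R/10$ from $\Gamma_0$. In the first case we use (A3), and in the second bulk coercivity, to obtain $\|D(\eta w)\|_{\ell^2}^2\lesssim-\ip{L(\eta w)}{\eta w}$. The kernel $L_{mm'}$ of $L$ is symmetric, so
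\[
-\ip{L(\eta w)}{\eta w}=-\ip{Lw}{\eta^2w}+\frac12\sum_{m,m'}(\eta(m)-\eta(m'))^2\,w(m)\cdot L_{mm'}w(m').
\]
With $M:=R^{-1}\|w\|'_R$, the right-hand side is at most a constant times
\[
\|g\|'_R\big(\|D(\eta w)\|_{\ell^2}+M\big)+R\|f\|_R'M+M^2 .
\]
Absorb $\|D(\eta w)\|_{\ell^2}$, and cover $A_R$ by boundedly many sets $\{\eta=1\}$.
\end{proof}

The next proposition takes the place of the Green's function estimates of \cite{BHO19,BB}.

\begin{prop}\label{prop:lin}
Let $\beta-\frac12<\alpha<\beta$. Suppose that $v$ has size $\beta$ and that
\[
Lv=\Div g+f,\qquad\|g\|_R+R\|f\|_R\lesssim R^\alpha .
\]
\begin{enumerate}
\item[(i)] If $\alpha\notin\frac12\Z$, then $v-H$ has size $\alpha$ for some $H\in\Sc_\lambda$. Here $\lambda$ is the element of $\frac12\Z\cap(\alpha,\beta]$, and $H=0$ if there is none.
\item[(ii)] If $\alpha\in\frac12\Z$ and $\Sc_{\pm\alpha}$ contain no logarithms, then $R^{-1}\|v\|_R+\|Dv\|_R\lesssim R^\alpha\log R$.
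\end{enumerate}
\end{prop}

\begin{proof}
Set $v$ and $g$ to zero on $B_{R_0}$, and redefine $f$ as $Lv-\Div g$. This changes finitely many values. For $\varphi$ with bounded support, Lemma~\ref{lem:cons} gives
\begin{equation}\label{eq:J}
a(\varphi,Iv)=J(\varphi):=\ip g{D\varphi}-\ip f\varphi-\ip{\tau(\varphi)}{Dv}.
\end{equation}
By \eqref{eq:sample} and the bound on $\tau$, with sums over dyadic $R\ge1$,
\begin{equation}\label{eq:Jb}
|J(\varphi)|\lesssim\sum_R(R^\alpha+R^{\beta-1/2})[\varphi]_R\lesssim\sum_RR^\alpha[\varphi]_R .
\end{equation}
Thus $J(\varphi)$ is defined whenever the last sum is finite. By cutting off, the identity \eqref{eq:J} extends to all $\varphi$ with $\sum_RR^\beta[\varphi]_R<\infty$.

Let $\rho\ge2$, and let $\psi$ be as in Theorem~\ref{thm:K}(ii). We may take $\varphi=\varphi_{\beta+}$ in \eqref{eq:J}. Integration by parts produces no boundary terms, because $Iv$ vanishes near the tip and $R^\beta[\varphi_{\beta+}]_R\to0$. Hence $\int\psi\cdot Iv=J(\varphi_{\beta+})$.

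If $\lambda$ exists, then $J(H_i^*)$ is finite by \eqref{eq:Jb}, since $\alpha<\lambda$. We set $H:=\sum_iJ(H_i^*)H_i$, which does not depend on $\psi$ or $\rho$. Otherwise, and in particular in case (ii), we set $H:=0$. By \eqref{eq:jump},
\[
\int\psi\cdot(Iv-H)=J(\varphi_{\alpha+}).
\]

In case (i) we have $\varphi_{\alpha+}=\varphi_{\alpha-}$, so
\[
[\varphi_{\alpha+}]_R\lesssim(\rho/R)^\alpha\min\{\rho/R,R/\rho\}^\delta,
\]
and \eqref{eq:Jb} gives $|J(\varphi_{\alpha+})|\lesssim\rho^\alpha$. In case (ii) the same bound on $[\varphi_{\alpha+}]_R$ holds for $R\ge\rho$. For $R\le\rho$, formula \eqref{eq:jump} at $\alpha$ gives $[\varphi_{\alpha+}]_R\lesssim(\rho/R)^\alpha$. Therefore $|J(\varphi_{\alpha+})|\lesssim\rho^\alpha\log\rho$.

Taking the supremum over $\psi$ bounds $\rho^{-1}\|Iv-H\|_{L^2(A_\rho)}$ by a multiple of $\rho^\alpha$ or $\rho^\alpha\log\rho$, respectively. Since $IH-H=O(r^{\lambda-1}\log^pr)$, the same bound holds for $\rho^{-1}\|v-H\|_\rho$.

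Finally, $a(H,I\zeta)=0$ for finitely supported $\zeta$ that vanish on $B_{R_0}$. Lemma~\ref{lem:cons} then shows that $LH=\Div\tau(H)$ outside a finite set, with $\|\tau(H)\|_R\lesssim R^{\lambda-1/2}\log^pR\lesssim R^\alpha$. Lemma~\ref{lem:cacc}, applied to $v-H$, gives the gradient estimate.
\end{proof}

Both expansion theorems follow by iterating this step.

\begin{prop}\label{prop:it}
Let $0<\eps\le\frac14$, $\alpha_*<0$ and $|Dw|\lesssim r^{-\eps}$. Let $\Uc\ni0$ be a set of lattice functions with the following properties.
\begin{enumerate}
\item[(a)] For each $U\in\Uc$, the function $v=w-U$ solves $Lv=\Div g+f$ with
\[
\|g\|_R+R\|f\|_R\lesssim R^{-\eps}\|Dv\|_R'+R^{\alpha_*}.
\]
\item[(b)] For each $U\in\Uc$, $\lambda\le\frac12$ and $H\in\Sc_\lambda$, there is $U'\in\Uc$ such that $U'-U-H$ has size $\gamma$ for every $\gamma>\lambda-\frac12$.
\end{enumerate}
Then $w-U$ has size $\alpha_*+\eps$ for some $U\in\Uc$.
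\end{prop}

\begin{proof}
Summing along paths shows that $w$ has size $1-\eps$. Suppose that $w-U$ has size $\beta\in(\alpha_*+\eps,1)$, and choose $\alpha\in[\beta-\eps,\beta-\eps/2]\setminus\frac12\Z$. By (a) and Proposition~\ref{prop:lin}(i), $w-U-H$ has size $\alpha$. If $H\neq0$, then $\lambda\le\frac12$ and $\lambda-\frac12<\alpha$, so $w-U'$ has size $\alpha$ by (b). Each step gains at least $\eps/2$.
\end{proof}

\section{Proofs: general models}

\subsection{Outer terms and boundary layers}
Write $f\in\Xc(\lambda,\mu)$ if $f\sim\sum_{\nu\le\lambda}P_\nu+\sum_{\nu\le\mu}Q_\nu$ with $P_\nu\in\Pc_\nu$ and $Q_\nu\in\Qc_\nu$. This means that, for each $N$, all sufficiently long partial sums approximate $f$ up to $O(r^{-N})$. The terms are unique: the $P_\nu$ are determined in sectors away from the crack, and the $Q_\nu$ are then determined row by row. We regard a bond function as the pair of site functions $g_j(m)=g(m,m+e_j)$, with $g_2=0$ on $\Gamma_-$.

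Taylor's formula gives the following rules.
\begin{itemize}
\item A bounded shift of $P\in\Pc_\lambda$ that stays on one side of the crack expands in derivatives of $P$. A horizontal shift of $Q\in\Qc_\mu$ expands in $m_1$-derivatives. A vertical shift preserves $\Qc_\mu$. The jump of $Q$ at $m_1=0$ contributes only $O(r^{-\infty})$.
\item We have $\Pc_\lambda\Pc_\mu\subset\Pc_{\lambda+\mu}$ and $\Qc_\lambda\Qc_\mu\subset\Qc_{\lambda+\mu}$. A product $PQ$ expands in layer terms of degree at most $\lambda+\mu$. To see this, expand $P$ in $m_2$ about $0^\pm$ for $|m_2|\le|m_1|/2$, and note that $Q=O(r^{-\infty})$ elsewhere.
\item The indicator of a row in $\{m_1<0\}$ lies in $\Qc_0$. Missing bonds therefore produce only layer terms, of the degree of the omitted quantity.
\end{itemize}
It follows that $D$ and $\Div$ act as
\[
\Xc(\lambda,\lambda-1)\xrightarrow{\ D\ }\Xc(\lambda-1,\lambda-1)\xrightarrow{\ \Div\ }\Xc(\lambda-2,\lambda-1).
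\]
We say that a displacement, a stress or a force has \emph{level} $\lambda$ if it lies in the first, second or third of these spaces, respectively.

Put $\Fc(U):=\Div\sigma[D\us+DU]$. By (A2) and (A3), $\Fc(0)=O(r^{-\infty})$.

\begin{lemma}\label{lem:nl}
Let $U$ have level $\frac12$ and let $W$ have level $\lambda\le\frac12$. Then $LW$ has level $\lambda$, and $\Fc(U+W)-\Fc(U)-LW$ has level $\lambda-\frac12$.
\end{lemma}

\begin{proof}
Expand $\sigma$ about $D\us$ to arbitrarily high order, using that $DU$ and $DW$ are $O(r^{-1/4})$. Up to $O(r^{-\infty})$, each Taylor coefficient is a constant plus an element of $\Qc_0$. Hence $SDW$ has level $\lambda$. Every other term in the difference of the stresses contains a factor $DW$ and at least one further factor from $\Xc(-\frac12,-\frac12)$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $f$ be a force of level $\lambda$, with leading terms $F\in\Pc_{\lambda-2}$ and $G\in\Qc_{\lambda-1}$. Given $P\in\Pc_\lambda$, there is $Q\in\Qc_{\lambda-1}$ such that $L(P+Q)-f$ has level $\lambda-\frac12$ if and only if
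\begin{equation}\label{eq:bvp}
\divo\Cs\nabla P=F,\qquad \pm t^\pm(P)=\sum_{\pm m_2>0}G(\cdot,m_2).
\end{equation}
This problem always has a solution $P$, and $Q$ is uniquely determined by $P$ and $G$.
\end{lemma}

\begin{proof}
Let $Y$ be a function on the vertical bonds of one column of the cleaved crystal. Extend it constantly in $m_1$, and by zero on horizontal bonds. Let $\mathsf MY$ be the vertical component of $S^{\rm cl}Y$. The matrix $\mathsf M$ is symmetric, bounded and banded.

Write $D_2$ and $\Div_2$ for the vertical parts of $D$ and $\Div$. Since the middle bond is missing, each finitely supported $Y$ equals $D_2\Psi$ with $\Psi$ finitely supported. Testing (A3) with $\hat\eta(|m_1|/N)\Psi(m_2)$ and letting $N\to\infty$ gives $\mathsf M\ge c$. For small $s>0$, the series $\mathsf M^{-1}=s\sum_j(1-s\mathsf M)^j$ shows that $\mathsf M^{-1}$ decays exponentially off the diagonal. Hence $\mathsf MD_2$ is a bijection from the rapidly decaying functions on the sites of the column to those on its bonds.

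We now compute modulo level $\lambda-\frac12$. On $\Bc$ we have $SDP\equiv\Cs\nabla P+Z_P$, where $Z_P\in\Qc_{\lambda-1}$ depends only on $P$. A site of $\Gamma_+$ lacks its lower bond, and a site of $\Gamma_-$ its upper one. Horizontal differences of layer terms have lower level. Therefore
\[
L(P+Q)\equiv\divo\Cs\nabla P+t^+(P)1_{\Gamma_+}-t^-(P)1_{\Gamma_-}+\Div_2(Z_P+\mathsf MD_2Q).
\]
This agrees with $F+G$ exactly when $\divo\Cs\nabla P=F$ and
\[
\Div_2(Z_P+\mathsf MD_2Q)=G-t^+(P)1_{\Gamma_+}+t^-(P)1_{\Gamma_-}.
\]
A layer force is $\Div_2$ of a layer stress precisely when its sums over both half-columns vanish. The stress is then unique, and is given by partial sums. The two conditions on the sums are the boundary conditions in \eqref{eq:bvp}. When they hold, we obtain $Q$ by inverting $\mathsf MD_2$ on the coefficient of each power of $\log|m_1|$. Theorem~\ref{thm:K}(i) provides $P$.
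\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}
Let $\Uc$ be the set of displacements $U$ of level $\frac12$ with $\Fc(U)=O(r^{-\infty})$. We verify the hypotheses of Proposition~\ref{prop:it} for $w=u-\us$ and any $\alpha_*<0$. We may assume that $\eps\le\frac14$.

For $U\in\Uc$ and $v=w-U$, subtracting the two equations gives
\[
Lv=\Div g+O(r^{-\infty}),\qquad g=\int_0^1\big(S-\sigma'[D\us+DU+tDv]\big)Dv\,dt .
\]
Since $|DU|+|Dv|\lesssim r^{-\eps}$, property (a) holds.

For (b), let $H\in\Sc_\lambda$. Lemma~\ref{lem:level} with $f=0$ provides $W_0=H+Q$ such that $LW_0$ has level $\lambda-\frac12$. By Lemma~\ref{lem:nl}, so does $\Fc(U+W_0)$. The same two lemmas give, inductively, $W_j$ of level $\lambda-j/2$ such that $\Fc(U+W_0+\dots+W_j)$ has level $\lambda-(j+1)/2$. Choose $R_j\to\infty$ with $|W_j|\le2^{-j}r^{\lambda-j/2+1/4}$ for $r>R_j$, and set
\begin{equation}\label{eq:borel}
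U':=U+\sum_{j\ge0}1_{\{r>R_j\}}W_j .
\end{equation}
Then $U'-U\sim\sum_jW_j$, and so $U'\in\Uc$. A displacement of level $\lambda-\frac12$ has size $\gamma$ for all $\gamma>\lambda-\frac12$. The same is true of $Q\in\Qc_{\lambda-1}$, because $\|Q\|_R+\|DQ\|_R\lesssim R^{\lambda-1/2}\log^pR$. This proves (b).

Taking $\alpha_*=-N-2$, we find $U\in\Uc$ with $w-U=O(r^{-N-1/2})$. By uniqueness of expansions, the terms of degree at least $-N$ do not change when $N$ is increased. Thus $w$ itself has level $\frac12$, which is the claimed expansion. Finally, let $U_{>\lambda}:=\sum_{\mu>\lambda}(P_\mu+Q_{\mu-1})$. By Lemma~\ref{lem:nl}, $L(P_\lambda+Q_{\lambda-1})+\Fc(U_{>\lambda})$ has level $\lambda-\frac12$. The remaining assertions follow from Lemma~\ref{lem:level}. \qed

\subsection{Proof of Theorem~\ref{thm:exist}}
We build a predictor whose residual is admissible and has zero net force, and then apply the implicit function theorem. The role of the net force for dislocations is discussed in \cite{BH}.

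\emph{Step 1: the predictor.} By Theorem~\ref{thm:gen}, $U_*:=u_*-\us$ has level $\frac12$. Choose $W_1=H+Q$ such that $LW_1$ has level $0$. The forces
\[
f_1=\Div\sigma'[Du_*]DW_1,\qquad f_2=\tfrac12\Div\sigma''[Du_*](DW_1,DW_1)
\]
have level $0$. By Lemma~\ref{lem:level}, there are $W_2,W_3$ of level $0$ such that $LW_2+f_1$ and $LW_3+f_2$ have level $-\frac12$.

For $q\in\R^n$, let $\psi$ be $q$ times a fixed bump function in $A_1$ with integral one, and put $H_q:=\varphi_{0+}-\varphi_{0-}\in\Sc_0$. Let $\xi\in\R^n$. Then $a(\varphi_{0+},\eta_R\xi)\to0$ as $R\to\infty$, and $a(\varphi_{0-},\eta_\rho\xi)\to0$ as $\rho\to0$. Testing the equation for $\varphi_{0-}$ with $(\eta_R-\eta_\rho)\xi$ therefore gives
\begin{equation}\label{eq:flux}
-\lim_{R\to\infty}a(H_q,\eta_R\xi)=q\cdot\xi .
\end{equation}
Add a layer to $H_q$ to obtain $Z_q$, linear in $q$, with $LZ_q$ of level $-\frac12$. Set
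\[
W:=K(W_1+W_2)+K^2W_3+Z_q .
\]
Let $\Ts_2(X)$ be the second-order Taylor polynomial of $X\mapsto\sigma[Du_*+X]$. Terms that are at least cubic in $DW$ have level $-\frac12$. Together with Lemma~\ref{lem:nl}, this shows that both $\Fc(U_*+W)$ and $\Div\Ts_2(DW)$ have level $-\frac12$. Such forces lie in $\Xc(-\frac52,-\frac32)$ and are admissible.

\emph{Step 2: the net force.} The force $\Div\Ts_2(DW)$ is a polynomial in $(K,q)$ that vanishes at the origin. Its values are admissible, and hence so are its coefficients. Its sum over $\La$ is thus a polynomial $\Sigma(K,q)$, and
\[
\xi\cdot\partial_q\Sigma(0,0)q=-\lim_{R\to\infty}\ip{\sigma'[Du_*]DZ_q}{D(\eta_R\xi)}=q\cdot\xi .
\]
Indeed, the stress differs from $\Cs\nabla H_q$ by an element of $\Xc(-\frac32,-1)$, which does not contribute to the limit, and \eqref{eq:flux} applies. Hence $\Sigma(K,q(K))=0$ for a smooth function $q(K)$ with $q(0)=0$. With this choice, $K\mapsto\Div\Ts_2(DW)$ is a smooth curve in $(\Hcc)^*$.

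\emph{Step 3: the corrector.} The curve $K\mapsto DW$ is smooth in $\ell^6$. By Taylor's formula and H\"older's inequality,
\[
\mathcal R(X,Y):=\sigma[Du_*+X+Y]-\Ts_2(X)
\]
defines a $C^1$ map $\ell^6\times\ell^2\to\ell^2$. The equilibrium equation for $u=u_*+W+v$ is
\[
\ip{\mathcal R(DW,Dv)}{D\zeta}=\ip{\Div\Ts_2(DW)}\zeta\qquad\text{for all }\zeta\in\Hcc .
\]
It holds at $(K,v)=(0,0)$, where its derivative in $v$ is the coercive Hessian of $u_*$. The implicit function theorem gives a solution $v(K)$ in $\Hcc$ modulo constants. Strong stability persists, because $Du-Du_*$ is uniformly small.

Lemma~\ref{lem:hole} applies with $\tilde S=\int_0^1\sigma'[D(u_*+W+tv)]\,dt$ and $f=-\Fc(U_*+W)$. It shows that $u$ satisfies \eqref{eq:hyp}. Since $\|D(u-u_*-KH)\|_R=o(R^{1/2})$, the leading term of $u$ is $P^*_{1/2}+KH$. \qed

\section{Proofs: the anti-plane model}

\subsection{Higher order predictors}
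Here $\Sc_0=\operatorname{span}\{1,\log r\}$, and for $\lambda\ne0$ the space $\Sc_\lambda$ is spanned by $r^\lambda\cos(\lambda(\theta-\pi))$.

\begin{lemma}\label{lem:alg}
If $U_\mu\in\Ac_\mu$ for all $\mu>\lambda$, then $F_\lambda\in\Ac_{\lambda-2}$. The map $\Delta\colon\Ac_\lambda\to\Ac_{\lambda-2}$ is onto, with kernel $\Sc_\lambda$. In a formal solution with $U_{1/2}=\hat u_0$ and $U_0$ constant, $U_\lambda$ has logarithmic degree at most $\frac12-\lambda$, and \eqref{eq:top} holds.
\end{lemma}

\begin{proof}
Write $\lambda=\frac12-\ell$, where $\ell\in\frac12\mathbb N_0$. The terms of degree $\lambda-2$ in \eqref{eq:formal} are multiples of
\begin{equation}\label{eq:term}
\partial_j^{1+2i_0}\prod_{s=1}^q\partial_j^{1+2i_s}U_{1/2-\ell_s},\qquad q\text{ odd},\qquad \ell=\sum_{s=1}^q\ell_s+\frac{q-1}2+2\sum_{s=0}^qi_s .
\end{equation}
Those with $q=1$ and $i_0=i_1=0$ give $\Delta U_\lambda$. All others have $\sum\ell_s\le\ell-1$, and they make up $F_\lambda$.

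Let $z=x_1+ix_2$. The space $\Ac_\lambda$ consists of the real-valued combinations of $z^a\bar z^b\log^pr$, with $a,b\in\frac12\Z$ and $a+b=\lambda$, that are invariant under $\theta\mapsto2\pi-\theta$. Derivatives and products preserve this monomial form. Each term \eqref{eq:term} contains an even number of $x_2$-derivatives, so it is also invariant. Thus $F_\lambda\in\Ac_{\lambda-2}$.

With $t=\log r$, the Laplacian acts on $r^\lambda y(t)\cos(\nu(\theta-\pi))$ through
\begin{equation}\label{eq:mode}
y\mapsto r^{-2}\big((\partial_t+\lambda)^2-\nu^2\big)y .
\end{equation}
The operator in brackets is onto on polynomials. It is injective and preserves the degree unless $|\nu|=|\lambda|$, and it lowers the degree by one if $|\nu|=|\lambda|\ne0$. This proves the second assertion and, by induction, the degree bound.

For integer $\ell$, let $Y_\ell$ be the coefficient of $t^\ell$ in $U_{1/2-\ell}$. Suppose that $Y_s=\kappa^s\partial_1^s\hat u_0/s!$ for $s<\ell$. Only terms with $q=3$, all $i_s=0$ and integer $\ell_s$ contribute to the coefficient of $t^{\ell-1}$ in $F_\lambda$. By the Leibniz rule, this coefficient is $\frac{\kappa^{\ell-1}}{(\ell-1)!}\partial_1^{\ell-1}F_{-1/2}$, where, as computed in \cite{BB},
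\begin{equation}\label{eq:F12}
F_{-1/2}=\frac{\phi^{(iv)}(0)}6\sum_j\partial_j(\partial_j\hat u_0)^3=\frac{K\kappa}2\Imag\big(z^{-3/2}\bar z^{-1}+z^{-5/2}\big).
\end{equation}
Write $\partial_1=\partial_z+\partial_{\bar z}$. The angular frequency $|\lambda|$ arises only from the first monomial, and only when all derivatives are $\partial_z$. This component of $\partial_1^{\ell-1}F_{-1/2}$ equals
\[
\frac{K\kappa}2\Imag\big(\bar z^{-1}\partial_z^{\ell-1}z^{-3/2}\big)=-2K\kappa\Imag\big(\bar z^{-1}\partial_z^{\ell+1}z^{1/2}\big)=-2\kappa\lambda r^{-2}\partial_1^\ell\hat u_0 .
\]
By \eqref{eq:mode}, $Y_\ell$ has frequency $|\lambda|$ and satisfies $2\lambda\ell\,Y_\ell=\frac{\kappa^{\ell-1}}{(\ell-1)!}\,2\kappa\lambda\,\partial_1^\ell\hat u_0$. This is \eqref{eq:top}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
We use reflection across the crack faces, as in \cite{BHO19}. A function in $\Ac_\lambda$ continues analytically across either face as an even function of $x_2$. For this continuation the difference along a missing bond is zero, and $\phi'(0)=\Ts(0)=0$. For finite sums of such functions, the force at every distant site, including those of $\Gamma_\pm$, is therefore given by the four-neighbour formula, to which Taylor's theorem applies.

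In particular, $\Div\phi'(D\hat u_0)=O(r^{-5/2})$ is admissible. Apply Lemma~\ref{lem:hole} to $v=u-\hat u_0$ and $\tilde S=\int_0^1\phi''(D\hat u_0+tDv)\,dt$, which tends to $1$ at infinity. We obtain $|Du|\lesssim r^{-\eps}$ for some $\eps\in(0,\frac14]$.

Let $\Uc$ be the set of lattice functions that are asymptotic to a formal solution. Every formal solution has such a representative, by the construction \eqref{eq:borel}. For $U\in\Uc$ we have $|DU|\lesssim r^{-1/2}$ and, by the first paragraph, $\Div\Ts(DU)=O(r^{-\infty})$. Put $\alpha_*=(3-k)/2$. Then $v=u-U$ solves $Lv=\Div g+f$ with $f=O(r^{-\infty})$ and
\begin{equation}\label{eq:g}
g=Dv-\phi'(Du)+\Ts(DU),\qquad|g|\lesssim r^{-\eps}|Dv|+r^{\alpha_*-1}.
\end{equation}
This gives property (a) of Proposition~\ref{prop:it}. For (b), replace $U_\lambda$ by $U_\lambda+H$ and solve \eqref{eq:rec} again for the later terms.

We conclude that $v=u-U$ has size $\alpha_*+\eps$ for some $U\in\Uc$. Proposition~\ref{prop:lin}(ii) improves this to
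\begin{equation}\label{eq:l2}
R^{-1}\|v\|_R+\|Dv\|_R\lesssim R^{\alpha_*}\log R .
\end{equation}
In particular $U-\hat u_0\in\Hcc$. Since $F_{1/2}=F_0=0$, we have $U_{1/2}\in\Sc_{1/2}$ and $U_0\in\Sc_0$. It follows that $U_{1/2}=\hat u_0$ and that $U_0$ is constant.

To pass to a pointwise bound, let $R=|m|$ be large and let $B$ be the ball of radius $R/4$ about $m$. If $B$ meets the crack, reflect $v,g,f$ from the side containing $m$, with $g=0$ on the restored bonds. The equation then holds in $B$ on the perfect lattice. The Green's function of that lattice satisfies $|D^jG_{\rm hom}(x)|\lesssim(1+|x|)^{-j}$ for $j=1,2$ \cite[Section~6.2]{EOS}.

Let $\eta$ be a smooth cut-off in $B$ at scale $R$, equal to one within distance $R/8$ of $m$. The lattice Laplacian of $\eta v$ equals $\eta(\Div g+f)$ plus a term $O(R^{-1}|Dv|+R^{-2}|v|)$ supported at distance $\gtrsim R$ from $m$. Convolving with $DG_{\rm hom}$ and summing by parts in the term with $g$, we find
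\[
|Dv(m)|\lesssim\log R\,\sup_{A'_R}|g|+R\sup_{A'_R}|f|+R^{-1}\|Dv\|_R'+R^{-2}\|v\|_R' .
\]
By \eqref{eq:g} and \eqref{eq:l2}, a bound $|Dv|\lesssim r^\gamma$ thus implies $|Dv|\lesssim(r^{\gamma-\eps}+r^{\alpha_*-1})\log r$. Starting from $\gamma=0$, finitely many steps give $|Dv|\lesssim r^{\alpha_*-1}\log r$. The terms with $\lambda<\alpha_*$ are smaller than this, so \eqref{eq:all} follows. Lemma~\ref{lem:alg} gives the statements on logarithms.

If $u$ is odd, the even part of \eqref{eq:all} shows that $U_\lambda=0$ for integers $\lambda\in(\alpha_*,0)$. For integer $\lambda$, each term \eqref{eq:term} contains a differentiated factor of integer degree. Inductively, $F_\lambda=0$ for integers $\lambda\le\alpha_*$, and we may take $U_\lambda=0$ there without affecting \eqref{eq:all}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
By \eqref{eq:F12} and \eqref{eq:mode}, we have $U_{-1/2}=\hat u_1+\hat u_2$. Every term of $F_{-1}$ contains a derivative of the constant $U_0$. Hence $F_{-1}=0$ and $U_{-1}=d\,r^{-1}\cos\theta$ for some $d$.

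\emph{The formula for $d$.} Split $u=u^{\rm o}+u^{\rm e}$ into its odd and even parts in $x_2$, and put $\chi(t)=\phi'(t)-t$. Test \eqref{eq:ap} with the even function $x_1\eta_R$. The stress $\phi'(Du^{\rm o})$ contributes nothing by symmetry, so
\[
0=-\ip{u^{\rm e}-U_0}{L(x_1\eta_R)}+\ip{\chi(Du)-\chi(Du^{\rm o})}{D(x_1\eta_R)} .
\]
The function $L(x_1\eta_R)$ is supported in $A_R'$, where it equals $\Delta(x_1\eta_R)+O(R^{-3})$. By \eqref{eq:l2}, the first term converges to
\[
-d\int_{\R^2}\partial_1(\log r)\,\Delta(x_1\eta_1)\,dx=2\pi d .
\]
In the second term, $\chi(Du)-\chi(Du^{\rm o})=O(r^{-1}|Du^{\rm e}|)=O(r^{-3})$ is summable, and $D(x_1\eta_R)$ converges boundedly to the indicator of the horizontal bonds. The values of $\chi(Du^{\rm o})$ on mirror-image horizontal bonds cancel. This proves \eqref{eq:d}.

\emph{Part (i).} By \eqref{eq:top}, the leading part of $U_{-3/2}$ is $\frac18K\kappa^2r^{-3/2}\log^2r\,\sin\frac{3\theta}2$. We have $|\nabla(r^{-3/2}\sin\frac{3\theta}2)|=\frac32r^{-5/2}$. Each direction is counted twice in $|D\bar u_2(m)|^2$, except for the vertical one on $\Gamma_\pm$, where it is of lower order. The first claim now follows from \eqref{eq:all}.

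If $\kappa=0$, then
\begin{align*}
F_{-3/2}&=\sum_j\Big(\frac1{12}\partial_j^4\hat u_0+\frac{\phi^{(vi)}(0)}{120}\partial_j(\partial_j\hat u_0)^5\Big)\\
&=r^{-7/2}\Big(\frac{5K}{32}\sin\tfrac{7\theta}2-\frac{K^5\phi^{(vi)}(0)}{3072}\big(\sin\tfrac\theta2+\sin\tfrac{5\theta}2\big)\Big).
\end{align*}
By \eqref{eq:mode}, for some constant $C'$,
\begin{equation}\label{eq:U32}
U_{-3/2}=r^{-3/2}\Big(\frac K{64}\sin\tfrac{7\theta}2+\frac{K^5\phi^{(vi)}(0)}{12288}\big(2\sin\tfrac\theta2-\sin\tfrac{5\theta}2\big)+C'\sin\tfrac{3\theta}2\Big).
\end{equation}
This function is homogeneous and non-zero. For $k\ge7$, the remaining strain is $o(r^{-5/2})$, which proves the second claim.

\emph{Part (ii).} Odd equilibria have $d=0$ by Theorem~\ref{thm:all}. If $u$ is an equilibrium, then so is $-u(m_1,-m_2)$, with the same $K$. Along a continuous branch of strongly stable equilibria, the set where the two agree modulo constants is closed. It is also open, by the local uniqueness in the implicit function theorem. It contains the starting point $u=0$, and hence the whole branch.

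\emph{Part (iii).} The limit follows from \eqref{eq:all} and $|\nabla U_{-1}|=|d|r^{-2}$.

For the example, fix a horizontal bond $b_0=(m_0,m_0+e_1)$ away from the crack. Let $w\in\Hcc$ minimise $\frac12\|w\|^2_{\Hcc}-Dw(b_0)$. Then $\Div(Dw-1_{b_0})=0$ and $t_0:=Dw(b_0)=\|w\|_{\Hcc}^2>0$. Truncation does not increase the functional, so $w(m_0)\le w\le w(m_0+e_1)$. The other sites form a connected set on which $w$ is harmonic. By the strong maximum principle, both inequalities are strict there. As $Dw\in\ell^2$, it follows that
\[
t_1:=\sup_{b\ne b_0}|Dw(b)|<t_0 .
\]

Choose a smooth even $\phi$ with $\phi'(t)=t$ near $[-t_1,t_1]$ and $\phi'(t)=t-1$ near $t_0$. Let $h\in r^{1/2}\sin\frac\theta2+\Hcc$ solve $Lh=0$. It exists by Theorem~\ref{thm:old} for the quadratic potential, and $Dh$ is bounded. For small $K$, the displacement $u=w+Kh$ satisfies
\[
\phi'(Du)=Du-1_{b_0},\qquad\phi''(Du)=1 .
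\]
It is therefore a strongly stable equilibrium, and \eqref{eq:d} gives $d=1/(2\pi)$. \qed

\end{document}
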